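\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Feature allocations, generating functions, and frequency models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feature allocations describe data in which each point may belong to any finite
number of groups. The allocations most often used in Bayesian analysis have an
exchangeable feature probability function (EFPF), so that their probabilities
are governed by the sizes of the groups. Broderick, Pitman, and Jordan
characterized this class as the feature frequency models with added Poisson
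singletons. Here we give a short proof of their theorem in its full generality.
We observe that an EFPF exists exactly when a generating function is unchanged by
averaging its variables over sets of equal size. One direction of the theorem can
then be read off from a product formula. The other follows from compactness and a
single elementary estimate.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Representation theorems tell a Bayesian modeler which priors are compatible with
a given assumption of symmetry. Clustering provides the standard example. An
exchangeable random partition of the positive integers can be described by a
probability function of its block sizes \citep{pitman1995}, and it can also be
generated by sampling from a random collection of frequencies
\citep{kingman1978}. The first description is convenient for computation, and the
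second exhibits the parameter of the model.

The situation is more delicate when a data point may belong to several groups, or
\emph{features}, as in the Indian buffet process \citep{griffiths2006}.
\citet{broderick2013} defined the \emph{exchangeable feature probability
function} (EFPF) and found that exchangeability does not guarantee that one
exists. Their main theorem identifies the allocations that have an EFPF. Given
some random parameters, each index joins each feature independently with a
probability attached to that feature, and it also receives a Poisson number of
features of its own.

The argument of \citet{broderick2013} applies reverse martingale convergence to
the number of features containing the first index. It then invokes a limit
theorem for Poisson-binomial distributions, which is established through a
tightness bound, a moment problem, and the weak convergence of an auxiliary
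family of measures. The passage from this one count to the law of the whole
allocation is left implicit. \citet{campbell2018} extended the characterization
to trait allocations, within a theory that first orders and labels the traits and
derives a de Finetti representation for them. \citet{battiston2018} used boundary
theory to classify the EFPFs of product form.

In this paper we give a direct proof that treats the whole allocation at once. It
uses no martingales, no labeling of features across sample sizes, no moment
problem, and neither de Finetti's theorem nor Kingman's. Apart from elementary
probability, we need only the theorems of Prokhorov and Skorokhod on a compact
space. We fix notation in Section~\ref{sec:feature}. In Section~\ref{sec:efpf} we
restate the EFPF property as an identity for a generating function, and in
Section~\ref{sec:freq} we prove the theorem. The one estimate that we need is
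derived in Appendix~\ref{app:limit}.

Several ingredients have a history. The idea that an EFPF makes the features
independent uniform subsets given their sizes is due to \citet{broderick2013},
who also rank the sizes and use a generating function in one variable. Comparing
sampling with and without replacement is the route to de Finetti's theorem taken
by \citet{diaconis1980}. Taking limits of ranked frequencies in a compact space
is familiar from \citet{kingman1978} and from the Vershik--Kerov boundary theory;
see \citet{kerov1998}, whose Lemma~5.2 uses the ranking to bound tails just as we
do. Our contribution is the averaging identity and the short proof that it makes
possible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Feature allocations} \label{sec:feature}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our definitions are those of \citet{broderick2013}. Write
$[n] := \{1,\ldots,n\}$. A \emph{feature allocation} of $[n]$ is a finite
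multiset of non-empty subsets of $[n]$, its \emph{features}. To \emph{restrict}
an allocation of $[N]$ to $[n]$, we intersect each feature with $[n]$ and discard
the empty sets. A \emph{random feature allocation of $\NN$} is a sequence
$F_\infty = (F_n)_{n \ge 1}$ of random allocations of the sets $[n]$ that is
\emph{consistent}: almost surely, $F_n$ is the restriction of $F_N$ whenever
$n \le N$. The laws of the individual $F_n$ therefore determine the law of
$F_\infty$. The allocation is \emph{exchangeable} if the law of each $F_n$ is
invariant under permutations of $[n]$.

By \emph{weights on $[n]$} we mean a family $t = (t_A)_{A \subseteq [n]}$ of
numbers in $[0,1]$ with $t_\emptyset = 1$. Define
\[
	G_n(t) := \E \prod_{A \in F_n} t_A ,
\]
where features are counted with multiplicity and an empty product equals one.
This is the joint probability generating function of the multiplicities of the
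$2^n - 1$ possible features, so it determines the law of $F_n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exchangeable feature probability function} \label{sec:efpf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

List the features of $F_n$ in uniformly random order, and let
$P_n(A_1,\ldots,A_K)$ be the probability that the list is $(A_1,\ldots,A_K)$. We
say that $F_\infty$ has an \emph{EFPF} if there is a function $p$ such that
\[
	P_n(A_1,\ldots,A_K) = p(n,|A_1|,\ldots,|A_K|)
\]
for all $n$, all $K \ge 0$, and all non-empty $A_1,\ldots,A_K \subseteq [n]$.
Since $P_n$ is symmetric in its arguments, $p$ is automatically symmetric in the
sizes. Since permutations of $[n]$ preserve sizes, an allocation with an EFPF is
exchangeable.

Given weights $t$ on $[n]$, we form new weights $\bar t$ by averaging over sets
of equal size:
\[
	\bar t_A := \binom{n}{|A|}^{-1} \sum_{B \subseteq [n]:\, |B| = |A|} t_B .
\]

\begin{proposition} \label{prop:average}
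A random feature allocation of $\NN$ has an EFPF if and only if
$G_n(t) = G_n(\bar t\,)$ for all $n$ and all weights $t$ on $[n]$.
\end{proposition}

\begin{proof}
Summing over the possible lists gives
\[
	G_n(t) = \sum_{K \ge 0} \; \sum_{A_1,\ldots,A_K}
		P_n(A_1,\ldots,A_K) \, t_{A_1} \cdots t_{A_K} .
\]
Substitute $\bar t$ for $t$ and expand. The result is the same series in $t$ with
$P_n$ replaced by $\bar P_n$, where $\bar P_n(A_1,\ldots,A_K)$ is the average of
$P_n(B_1,\ldots,B_K)$ over all lists with $|B_k| = |A_k|$ for every $k$. Both
$P_n$ and $\bar P_n$ are symmetric in their arguments, so the two power series
agree if and only if $P_n = \bar P_n$. This equality says precisely that $P_n$
depends only on the sizes.
\end{proof}

\begin{example}[A two-feature allocation]
Following \citet{broderick2013}, let each index independently join both of two
features, only the first, only the second, or neither, with probabilities
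$p_{11}, p_{10}, p_{01}, p_{00}$. The terms of $G_2$ that are quadratic in the
singleton weights are
\[
	p_{11} p_{00} \big( t_{\{1\}}^2 + t_{\{2\}}^2 \big)
		+ 2 p_{10} p_{01} \, t_{\{1\}} t_{\{2\}} .
\]
Averaging leaves them unchanged only if $p_{11} p_{00} = p_{10} p_{01}$. So an
EFPF forces the two memberships to be independent.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Feature frequency models} \label{sec:freq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V = (V_k)_{k \ge 1}$ be a random sequence in $[0,1]$ with
$\sum_k V_k < \infty$ almost surely, and let $\lambda$ be a random variable in
$[0,\infty)$. Their joint law is arbitrary. Given $(\lambda,V)$, make all of the
following choices independently.
\begin{enumerate}
	\item For each $i$ and $k$, put index $i$ in the $k$th feature with
	probability $V_k$.
	\item For each $i$, add a Poisson$(\lambda)$ number of further features
	equal to $\{i\}$.
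\end{enumerate}
By the Borel--Cantelli lemma each index lies in finitely many features, so
restricting to the sets $[n]$ gives a random feature allocation of $\NN$. The
first step alone is a \emph{feature frequency model}. We call the result of both
steps a \emph{feature frequency model with Poisson singletons}.

Its generating function is easy to compute. For weights $t$ on $[n]$, put
\[
	b(x) := \sum_{A \subseteq [n]} t_A \, x^{|A|} (1-x)^{n-|A|},
	\qquad
	c := \sum_{i=1}^{n} \big( 1 - t_{\{i\}} \big) .
\]
Given $(\lambda,V)$, the intersection of the $k$th feature with $[n]$ has
expected weight $b(V_k)$. The added copies of $\{i\}$ contribute the factor
$\exp\{-\lambda(1 - t_{\{i\}})\}$. By independence,
\begin{equation} \label{eq:model}
	G_n(t) = \E \Big[ e^{-c\lambda} \prod_{k \ge 1} b(V_k) \Big] .
\end{equation}
We can now prove the characterization of \citet[Section~6]{broderick2013}.

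\begin{theorem} \label{thm:main}
Every feature frequency model with Poisson singletons is exchangeable and has an
EFPF. Conversely, every random feature allocation of $\NN$ with an EFPF has the
law of such a model, for some joint distribution of $\lambda$ and $V$.
\end{theorem}

\begin{proof}
Neither $b$ nor $c$ changes when $t$ is replaced by $\bar t$. So the first claim
follows from Eq.~\eqref{eq:model} and Proposition~\ref{prop:average}.

Now suppose that $F_\infty$ has an EFPF. It suffices to find one pair
$(\lambda,V)$ for which Eq.~\eqref{eq:model} holds for all $n$ and $t$. Let
$X_{N,1} \ge X_{N,2} \ge \cdots$ be the feature sizes of $F_N$ divided by $N$ and
padded with zeros, and let $S_N := \sum_k X_{N,k}$.

Take weights $t$ on $[n]$ and $N \ge n$, and define weights on $[N]$ by
$t'_B := t_{B \cap [n]}$. Consistency gives $G_n(t) = G_N(t')$, and
Proposition~\ref{prop:average} allows us to average $t'$. Hence
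\begin{equation} \label{eq:finite}
	G_n(t) = \E \prod_{k \ge 1} b_N(X_{N,k}),
\end{equation}
where, for $x \in \{0,1/N,\ldots,1\}$, we write $b_N(x)$ for the mean of
$t_{B \cap [n]}$ over the subsets $B \subseteq [N]$ of size $Nx$. In particular,
$b_N(0) = 1$. It remains to let $N \to \infty$ in Eq.~\eqref{eq:finite}. The
following deterministic lemma identifies the limit of the product.

\begin{lemma} \label{lem:limit}
Fix weights $t$ on $[n]$. For each $N$ in a sequence tending to infinity, let
$x_{N,1} \ge x_{N,2} \ge \cdots$ be numbers in $\{0,1/N,\ldots,1\}$. Suppose that
$x_{N,k} \to v_k$ for each $k$ and that
$s_N := \sum_k x_{N,k} \to s < \infty$. Then $\sum_k v_k \le s$, and
\[
	\prod_{k \ge 1} b_N(x_{N,k})
		\longrightarrow e^{-c(s - \sum_k v_k)} \prod_{k \ge 1} b(v_k) .
\]
\end{lemma}

We prove the lemma in Appendix~\ref{app:limit}. To apply it, recall that any
sequence of random elements of a compact metric space has a subsequence that
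converges in distribution, and that the terms of this subsequence have copies on
a common probability space that converge almost surely
\citep[Theorems~5.1 and~6.7]{billingsley1999}. The vectors
$(S_N, X_{N,1}, X_{N,2}, \ldots)$ lie in the compact metrizable space
$[0,\infty] \times [0,1]^{\NN}$, and Eq.~\eqref{eq:finite} involves only the law
of one such vector at a time. So we may assume that, along a subsequence that
does not depend on $n$ or $t$,
\[
	(S_N, X_{N,1}, X_{N,2}, \ldots) \longrightarrow (S, V_1, V_2, \ldots)
	\quad \text{almost surely.}
\]

We check that $S$ is finite. Take $n = 1$ and $t_{\{1\}} = u < 1$, so that
$b_N(x) = 1 - (1-u)x \le e^{-(1-u)x}$. If $K_1$ is the number of features in
$F_1$, then Eq.~\eqref{eq:finite} and bounded convergence give
\[
	\E \, u^{K_1} \le \E \, e^{-(1-u) S_N}
		\longrightarrow \E \, e^{-(1-u) S} \le \PP(S < \infty) .
\]
Since $K_1$ is finite, the left side tends to one as $u \uparrow 1$. Thus
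$S < \infty$ almost surely.

Lemma~\ref{lem:limit} now applies almost surely. It shows that
$\sum_k V_k < \infty$ and that $\lambda := S - \sum_k V_k$ lies in $[0,\infty)$.
It also shows that the product in Eq.~\eqref{eq:finite} converges to
$e^{-c\lambda} \prod_k b(V_k)$. These products lie in $[0,1]$, so bounded
convergence yields Eq.~\eqref{eq:model} for all $n$ and $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion} \label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have seen that an EFPF permits the weights in a generating function to be
averaged, and that the frequency representation is the limit of this identity as
the sample grows. The argument also explains the Poisson singletons. A feature of
small frequency rarely meets $[n]$ in two points, so all such features together
act only through their total frequency. The rate $\lambda$ is the part of this
total that no fixed rank retains in the limit.

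It would be of interest to make the estimates in Appendix~\ref{app:limit} into
sharp bounds for allocations that are defined only up to a finite sample size, as
\citet{diaconis1980} did for sequences. Another natural direction is to carry the
averaging identity over to the trait allocations of \citet{campbell2018}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:limit}} \label{app:limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fatou's lemma gives $\sum_k v_k \le s$. For the limit, write
$b_N(x) = \E \, t_R$, where $R$ is the intersection of $[n]$ with a uniformly
random subset of $[N]$ of size $Nx$. In falling factorial notation,
\[
	\PP(R = A) = \frac{(Nx)_{|A|} \, (N - Nx)_{n-|A|}}{(N)_n},
	\qquad A \subseteq [n] .
\]
It follows that $b_N(x_{N,k}) \to b(v_k)$ for each fixed $k$.

To handle the remaining factors, consider
\[
	D := t_R - 1 + \sum_{i \in R} \big( 1 - t_{\{i\}} \big) .
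\]
This variable vanishes when $|R| \le 1$ and always lies in $[-1,|R|]$, so
$|D| \le |R|(|R|-1)$. A given index of $[n]$ lies in $R$ with probability $x$,
and two distinct indices both do so with probability at most $x^2$. Hence
\[
	|b_N(x) - 1 + cx| = |\E D| \le n^2 x^2 .
\]
Since $0 \le c \le n$, we also have $|e^{-cx} - 1 + cx| \le n^2 x^2$, and
therefore
\begin{equation} \label{eq:estimate}
	|b_N(x) - e^{-cx}| \le 2 n^2 x^2 .
\end{equation}

Fix $L \ge 1$ and replace $b_N(x_{N,k})$ by $e^{-c x_{N,k}}$ for every $k > L$.
All factors lie in $[0,1]$, so the product changes by at most the sum of the
absolute changes in its factors. The ranking gives $x_{N,k} \le s_N / L$ for
$k > L$, so Eq.~\eqref{eq:estimate} yields
\[
	\Big| \prod_{k \ge 1} b_N(x_{N,k})
		- e^{-c (s_N - \sum_{k \le L} x_{N,k})} \prod_{k \le L} b_N(x_{N,k}) \Big|
	\le 2 n^2 \sum_{k > L} x_{N,k}^2
	\le \frac{2 n^2 s_N^2}{L} .
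\]
As $N \to \infty$, the second term on the left tends to
$e^{-c(s - \sum_{k \le L} v_k)} \prod_{k \le L} b(v_k)$, and the bound tends to
$2 n^2 s^2 / L$. Letting $L \to \infty$ completes the proof. \qed

\end{document}
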